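\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\lk}{\operatorname{lk}}

\title{Tverberg's theorem for large simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A35, 05E45, 55R80}
\keywords{topological Tverberg theorem, complementary acyclicity, simplicial sphere, Cohen--Macaulay complex, deleted join}

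\begin{document}

\begin{abstract}
Hasui, Kishimoto, Takeda and Tsutaya extended the topological Tverberg theorem, for $r$ faces in $\R^d$, to $(r-1)$-complementary $(d(r-1)-1)$-acyclic complexes. We prove that $1$-complementary acyclicity is enough for all but finitely many finite simplicial complexes. For simplicial spheres with many vertices, this lowers the required dimension from $(d+1)(r-1)-1$ to $d(r-1)$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $r\ge2$. A cell complex $X$ is called \emph{$(d,r)$-Tverberg} if every continuous map $X\to\R^d$ sends some $r$ pairwise disjoint faces to sets with a common point. The topological Tverberg theorem of B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS}, \"Ozaydin \cite{O} and Volovikov \cite{V} says that the simplex with $(d+1)(r-1)+1$ vertices is $(d,r)$-Tverberg when $r$ is a prime power. Generic affine maps show that no simplicial complex with fewer vertices has this property.

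Hasui, Kishimoto, Takeda and Tsutaya \cite{HKTT} found a homological condition under which the simplex can be replaced by another complex. A space is \emph{$n$-acyclic} if its reduced homology vanishes in degrees $\le n$, where $(-1)$-acyclic means non-empty. Write $X(\sigma_1,\ldots,\sigma_i)$ for the union of the faces of $X$ missing all of $\sigma_1,\ldots,\sigma_i$. Then $X$ is \emph{$q$-complementary $n$-acyclic} if $X(\sigma_1,\ldots,\sigma_i)$ is $(n-\sum_j\dim\sigma_j)$-acyclic whenever $0\le i\le q$ and $\sigma_1,\ldots,\sigma_i$ are pairwise disjoint non-empty faces with $\sum_j\dim\sigma_j\le n+1$.

\begin{theorem}[\cite{HKTT}]\label{HKTT}
For a prime power $r$, every $(r-1)$-complementary $(d(r-1)-1)$-acyclic regular CW complex is $(d,r)$-Tverberg. In particular, so is every simplicial sphere of dimension $(d+1)(r-1)-1$.
\end{theorem}

Karasev and Skopenkov \cite{KS} gave short proofs of the results of \cite{HKTT}, and Avvakumov and Karasev \cite{AK} treated facewise affine maps of spheres of the same dimension for all $r$. Smaller dimensions are known to suffice for special polytopes. For a prime $r$, Sober\'on and Zerbib \cite{SZ} handled cross-polytopes, as well as polytopal spheres of dimension $d(r-1)+1$ whose faces all have spherical diameter less than $\pi/r$. Simon \cite{Si} handled products of polytopes.

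The dimension of the spheres in Theorem \ref{HKTT} cannot be lowered in general, because of the boundary of a simplex. However, this example fails merely for lack of vertices. So we ask:

\begin{question}
How much acyclicity does a complex with many vertices need in order to be $(d,r)$-Tverberg?
\end{question}

We answer this for simplicial complexes, which are always assumed finite. When $r$ is a power of a prime $p$, homology and acyclicity are taken with coefficients in $\Z/p$. This is weaker than integral acyclicity. The \emph{diameter} of a complex is the diameter of its graph. Our main theorem replaces $r-1$ by $1$ in Theorem \ref{HKTT}.

\begin{theorem}\label{main}
Let $r$ be a prime power, and let $X$ be a $1$-complementary $(d(r-1)-1)$-acyclic simplicial complex. If $X$ has diameter at least $4r$, or has at least $2^{(4r)^{d(r-1)}}$ vertices, then $X$ is $(d,r)$-Tverberg.
\end{theorem}

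Thus there are only finitely many exceptions for given $d$ and $r$. With slightly more acyclicity, we also reach complexes having the least possible number of vertices.

\begin{theorem}\label{two faces}
Let $r$ be a prime power, and let $X$ be a simplicial complex in which some two faces together contain at least $(d+1)(r-1)+1$ vertices. Then $X$ is $(d,r)$-Tverberg in each of the following cases:
\begin{enumerate}
\item $X$ is $\min\{3,r-1\}$-complementary $(d(r-1)-1)$-acyclic;
\item $X$ is $1$-complementary $(d(r-1)-1)$-acyclic and is $d(r-1)$-acyclic.
\end{enumerate}
\end{theorem}

The hypothesis of Theorem \ref{HKTT} implies the existence of two such faces (Remark \ref{contain}). So Theorem \ref{two faces} contains Theorem \ref{HKTT} for simplicial complexes. For spheres we obtain:

\begin{corollary}\label{sphere}
Let $r$ be a prime power. A simplicial $n$-sphere is $(d,r)$-Tverberg in each of the following cases:
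\begin{enumerate}
\item $n\ge d(r-1)$, and it has diameter at least $4r$ or at least $2^{(4r)^{d(r-1)}}$ vertices;
\item $n\ge d(r-1)+1$, and two of its facets together contain at least $(d+1)(r-1)+1$ vertices;
\item $n\ge d(r-1)+\lfloor r/2\rfloor$, and it has at least $(d+1)(r-1)+1$ vertices.
\end{enumerate}
\end{corollary}

Case (2) applies as soon as there are two disjoint facets, so it includes the simplicial case of the theorem of \cite{SZ} on small faces. Case (3) is in the spirit of the Tverberg theorems with constraints \cite{H,BB}, which forbid prescribed pairs of vertices of a simplex from sharing a face.

Theorem \ref{main} and Corollary \ref{sphere}(1) are sharp apart from the bounds on size. In Section \ref{sharpness} we give arbitrarily large simplicial balls of dimension $d(r-1)$ and, when $d(r-1)\ge2$, arbitrarily large polytopal spheres of dimension $d(r-1)-1$ which are not $(d,r)$-Tverberg. Hence neither parameter in ``$1$-complementary $(d(r-1)-1)$-acyclic'' can be lowered. We also show that Theorem \ref{main} fails for general regular CW complexes. We do not know whether its bound on the number of vertices can be reduced to $(d+1)(r-1)+1$.

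The proofs go as follows. By the usual equivariant argument, we need to estimate the acyclicity of the deleted join. As in \cite{HKTT}, we filter by the position of one face, but this alone gains nothing as $r$ grows. The key step, Proposition \ref{root}, shows that each additional face gains one degree of acyclicity once we discard the tuples having a member inside a fixed face $G$. So the homology in low degrees comes from tuples with a member in $G$. Since $G$ is arbitrary, we can kill this homology by comparing choices of $G$ that are far apart.

\section{Depth}

This section restates complementary acyclicity in terms of vertex deletion. Every complex contains the empty face. We identify a face with its set of vertices, and also with the complex of its subsets. For a set $S$ of vertices, $X-S$ consists of the faces of $X$ disjoint from $S$.

Let $C(X)$ be the augmented chain complex of $X$, \emph{graded by the number of vertices}. For a chain complex $K$, let $\eta(K)$ be the least $i$ with $H_i(K)\ne0$, or $\infty$ if there is none. Put $\eta(X)=\eta(C(X))$. Then $X$ is $n$-acyclic if and only if $\eta(X)\ge n+2$, and $\eta(X*Y)=\eta(X)+\eta(Y)$.

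\begin{definition}
A complex $X$ is \emph{$k$-deep} if $\eta(X-S)\ge k-|S|$ for every set $S$ of vertices. It is \emph{doubly $k$-deep} if, in addition, $X-v$ is $k$-deep for every vertex $v$.
\end{definition}

For $k\ge1$, these conditions say that the $(k-1)$-skeleton is Cohen--Macaulay, respectively doubly Cohen--Macaulay in the sense of Baclawski \cite{B}, of dimension $k-1$. The next two lemmas are standard in that language, and we include their short proofs.

The exact sequence $0\to C(X-v)\to C(X)\to C_{*-1}(\lk v)\to0$ gives
\begin{equation}\label{deletion}
\eta(X-v)\ge\min\{\eta(X),\eta(\lk v)\}
\end{equation}
and $\eta(\lk v)+1\ge\min\{\eta(X),\eta(X-v)+1\}$. Iterating the latter, we get for each face $\sigma$
\begin{equation}\label{link}
\eta(\lk\sigma)+|\sigma|\ge\min_{\tau\subset\sigma}\,(\eta(X-\tau)+|\tau|).
\end{equation}

\begin{lemma}\label{deep}
The following statements hold.
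\begin{enumerate}
\item $X$ is $k$-deep if and only if $\eta(\lk\sigma)\ge k-|\sigma|$ for all faces $\sigma$, if and only if $\eta(X-\sigma)\ge k-|\sigma|$ for all faces $\sigma$.
\item If $X$ and $\lk v$ are $k$-deep, then so is $X-v$.
\item If $X$ is $k$-deep, then $X-S$ is $(k-|S|)$-deep and each $\lk v$ is $(k-1)$-deep. Moreover, $X-T$ is $(k-1)$-deep for every set $T$ of pairwise non-adjacent vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the first condition implies the third, and the third implies the second by \eqref{link}. Assume the second. Then \eqref{deletion} and induction on $|S|$ give $\eta(\lk\sigma-S)\ge k-|\sigma|-|S|$ for all $\sigma$, and $\sigma=\emptyset$ gives the first. For (2), apply \eqref{deletion} to $X-S$. The first two assertions of (3) follow from the definition and (1). The last follows by repeated use of (2), since deleting a vertex not adjacent to $v$ leaves $\lk v$ unchanged.
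\end{proof}

A \emph{$k$-gallery} is a sequence of faces with $k$ vertices in which consecutive faces share $k-1$ vertices.

\begin{lemma}\label{gallery}
Suppose that $X$ is $k$-deep with $k\ge1$, or that $k\ge2$ and $X$ is connected with $(k-1)$-deep vertex links. Then every face with at most $k$ vertices lies in a face with $k$ vertices, and any two faces with $k$ vertices are joined by a $k$-gallery.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k\ge2$, the first hypothesis implies the second. By induction applied to $\lk v$, both assertions hold for faces containing a given vertex $v$. They then hold in general, because $X$ is connected and each edge lies in a face with $k$ vertices.
\end{proof}

\begin{lemma}\label{complementary}
If $q\ge1$ and $X$ is $q$-complementary $(k-2)$-acyclic, then $X-T$ is $k$-deep whenever $|T|\le q$. In particular, $X$ is doubly $k$-deep.
\end{lemma}

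\begin{proof}
The hypothesis says that $\eta(X-S)\ge k+i-|S|$ if $S$ is a disjoint union of $i\le q$ non-empty faces. We must show $\eta(\lk\sigma-T)\ge k-|\sigma|$ for $\sigma\in X-T$. For this we may assume that every $v\in T$ is a vertex of $\lk\sigma$. Let $\tau\subset\sigma$. If $T\ne\emptyset$, then $T\cup\tau$ is a disjoint union of $|T|$ non-empty faces, so $\eta(X-T-\tau)\ge k-|\tau|$. This inequality also holds for $T=\emptyset$, as $q\ge1$. Now apply \eqref{link} to $X-T$.
\end{proof}

\begin{remark}\label{contain}
Let $k=d(r-1)+1$, and let $X$ be $(r-1)$-complementary $(k-2)$-acyclic. Take a face $G$ with $k$ vertices and $T\subset G$ with $|T|=r-1$. By Lemmas \ref{gallery} and \ref{complementary}, $X-T$ has a face $G'$ with $k$ vertices. Then $|G\cup G'|\ge k+r-1=(d+1)(r-1)+1$.
\end{remark}

\section{Group action}

This section records the equivariant argument, which is due to \"Ozaydin \cite{O} and Volovikov \cite{V}. The \emph{deleted join} $L_r(X)$ is the subcomplex of $X^{*r}$ whose faces are the tuples $(\sigma_1,\ldots,\sigma_r)$ of pairwise disjoint, possibly empty, faces of $X$. We have $L_r(X*Y)=L_r(X)*L_r(Y)$. Put $K_r(X)=C(L_r(X))$.

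Let $N=(d+1)(r-1)$. Suppose that no $r$ pairwise disjoint faces have a common image point under $f\colon X\to\R^d$. Then
\[
t_1x_1\oplus\cdots\oplus t_rx_r\mapsto\big((t_1,t_1f(x_1)),\ldots,(t_r,t_rf(x_r))\big)
\]
maps $L_r(X)$ to the complement of the diagonal in $(\R^{d+1})^r$. Dividing by the diagonal and normalizing, we get a $\Sigma_r$-map $g\colon L_r(X)\to S^{N-1}$.

\begin{proposition}\label{criterion}
Let $r$ be a prime power. If $f$ is as above and $\eta(K_r(X))\ge N$, then $g$ is non-zero on homology in dimension $N-1$. In particular, $X$ is $(d,r)$-Tverberg if $\eta(K_r(X))\ge N+1$.
\end{proposition}

\begin{proof}
Let $r=p^a$, and embed $\Gamma=(\Z/p)^a$ in $\Sigma_r$ by its regular action. Then $\Gamma$ acts on $S^{N-1}$ without fixed points. Hence, in the Serre spectral sequence of the Borel construction, a generator $z\in H^{N-1}(S^{N-1})$ transgresses to a non-zero class $e\in H^N(B\Gamma)$; see \cite{V} or \cite[Section 3]{HKTT}. Since $L_r(X)$ is $(N-2)$-acyclic, its spectral sequence has $E_N^{N,0}=H^N(B\Gamma)$. By naturality, $g^*z$ transgresses to $e$ there. Thus $g^*z\ne0$.
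\end{proof}

\section{Deleted join}

This section proves the key estimate and deduces Theorem \ref{two faces}. By a \emph{family} we mean a finite collection $\A$ of finite sets which contains the interval $[\rho,\tau]=\{\sigma\mid\rho\subset\sigma\subset\tau\}$ whenever $\rho,\tau\in\A$. Its chain complex has basis $\A$ and the simplicial boundary, with the terms outside $\A$ omitted.

For families $\A_1,\ldots,\A_r$, let $K(\A_1,\ldots,\A_r)$ be the subcomplex of the tensor product of their chain complexes spanned by the tuples of pairwise disjoint sets. An exponent denotes a repeated entry, so $K_r(X)=K(X^r)$. If $\A'\subset\A_1$ is closed under taking subsets within $\A_1$, then $K(\A',\A_2,\ldots,\A_r)$ is a subcomplex with quotient $K(\A_1\setminus\A',\A_2,\ldots,\A_r)$.

The first part of the next lemma is a chain-level form of the spectral sequence used in \cite{HKTT}.

\begin{lemma}\label{filtration}
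Let $K=K(\A_1,\ldots,\A_r)$.
\begin{enumerate}
\item For $a<r$, we have $\eta(K)\ge\min_S\big(|S|+\eta(K(\A_{a+1}-S,\ldots,\A_r-S))\big)$, where $S$ runs over the disjoint unions $\sigma_1\cup\cdots\cup\sigma_a$ with $\sigma_i\in\A_i$.
\item If $\A_1=[\rho,G]$, then $\eta(K)\ge\min|G\cup\sigma_2\cup\cdots\cup\sigma_r|$, where $(\sigma_1,\ldots,\sigma_r)$ runs over the basis of $K$.
\item If some of the entries are simplices $G_1,\ldots,G_a$, then $\eta(K)\ge|G_1\cup\cdots\cup G_a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), filter by $|\sigma_1|+\cdots+|\sigma_a|$. The graded pieces are direct sums of the stated complexes, shifted by $|S|$.

For (2) and (3), filter in the same way by the other entries, and let $S$ be their union. In (2), the chain complex of $[\rho,G-S]$ is acyclic unless $G-S=\rho$, in which case the total degree is $|G\cup S|$. In (3), $K(G_1-S,\ldots,G_a-S)$ is the chain complex of a join of non-empty finite sets, one for each vertex of $(G_1\cup\cdots\cup G_a)-S$.
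\end{proof}

For a face $G$ of $X$, let $X/G$ denote the family of faces of $X$ not contained in $G$, and put $K_r(X,G)=K((X/G)^r)$. This is the quotient of $K_r(X)$ by the tuples having a member inside $G$.

\begin{proposition}\label{root}
Let $r\ge1$, and let $G$ be a face of $X$ with $|G|\ge k$. Then
\[
\eta(K_r(X,G))\ge k+r-1
\]
in each of the following cases:
\begin{enumerate}
\item $X$ is $k$-deep;
\item $k,r\ge2$, $X$ is connected, and $X-v$ and $\lk v$ are $(k-1)$-deep for every vertex $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (1) holds for $k\le1$ because the members of $X/G$ are non-empty. It holds for $k\ge2$ and $r=1$ because $C(G)$ is acyclic. For $k,r\ge2$, it is a special case of (2). So it suffices to prove (2), assuming (1) for $r-1$ and all $k$.

Put $J=k+r-2$. For a family $\U$ of faces and a face $R$, write $K(\U;R)=K(\U,(X/R)^{r-1})$. We use two observations.

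\smallskip
\noindent(a) \emph{If $|R|\ge k-1$ and no member of $\U$ lies in $R$, then $\eta(K(\U;R))\ge J$.}

Indeed, each $\sigma\in\U$ is non-empty, so $X-\sigma$ is $(k-|\sigma|)$-deep. Also $|R-\sigma|\ge k-|\sigma|$. By induction, $\eta(K_{r-1}(X-\sigma,R-\sigma))\ge J-|\sigma|$, and Lemma \ref{filtration}(1) applies.

\smallskip
\noindent(b) \emph{Let $R'=R\cup\{u\}$ be a face with $u\notin R$. If $|R'\cup\sigma|\ge k+1$ for all $\sigma\in\U$, then $H_J(K(\U;R))\cong H_J(K(\U;R'))$.}

Indeed, at most one member of a tuple contains $u$. So the kernel of the projection $K(\U;R)\to K(\U;R')$ is a direct sum of $r-1$ copies of $K([u,R'],\U,(X/R')^{r-2})$. Each of the last $r-2$ faces of a tuple has a vertex outside $R'\cup\sigma$, where $\sigma$ is the entry from $\U$. By Lemma \ref{filtration}(2), the kernel has $\eta\ge(k+1)+(r-2)=J+1$, and (b) follows.

\smallskip
By Lemma \ref{gallery}, we can list the faces with $k$ vertices as $F_0,\ldots,F_t$ so that $F_0\subset G$ and each later face shares $k-1$ vertices with an earlier one. For $i\ge1$, let $\U_i$ consist of the subsets of $F_i$ lying in none of $G,F_0,\ldots,F_{i-1}$. Let $\U_\infty$ consist of the remaining members of $X/G$, all of which have more than $k$ vertices. Then $K_r(X,G)$ has a filtration with quotients $K(\U_i;G)$ and $K(\U_\infty;G)$. The last one is zero in degrees $\le J$. By (a), it remains to show $H_J(K(\U_i;G))=0$ for $1\le i\le t$.

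Choose $h<i$ with $R=F_h\cap F_i=F_i-u$ for a vertex $u$. We move from $G$ to $R$ by adding or removing one vertex at a time. First shrink $G$ to $F_0$. Then follow a $k$-gallery from $F_0$ to $F_h$ within $F_0,\ldots,F_{i-1}$, passing through the intersections of consecutive faces. Finally shrink $F_h$ to $R$. At each step, the larger face has at least $k$ vertices and contains no member of $\U_i$. So (b) gives
\[
H_J(K(\U_i;G))\cong H_J(K(\U_i;R)).
\]
Every member of $\U_i$ contains $u$, and there is an exact sequence
\[
0\to K([u,F_i]\setminus\U_i;R)\to K([u,F_i];R)\to K(\U_i;R)\to0.
\]
The left term has $H_{J-1}=0$ by (a). In the middle term, the last $r-1$ faces avoid $u$ and do not lie in $R$, so each has a vertex outside $F_i$. By Lemma \ref{filtration}(2), the middle term has $\eta\ge k+r-1$. Thus $H_J(K(\U_i;R))=0$.
\end{proof}

We now apply this proposition to several faces in turn.

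\begin{theorem}\label{join}
If $X$ is $k$-deep and $G_1,\ldots,G_\ell$ are faces of $X$, where $\ell\ge1$, then for all $r\ge1$
\[
\eta(K_r(X))\ge\min\{k+r-\ell,\ |G_1\cup\cdots\cup G_\ell|\}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{gallery}, we may assume $|G_i|\ge k$ for all $i$. Put $s=|G_1\cup\cdots\cup G_\ell|$. For $0\le a\le\ell$, let $\mathcal G$ be a list made of the simplices $G_1,\ldots,G_a$, each occurring at least once. We prove
\[
\eta(K(\mathcal G,X^j))\ge\min\{k+j-\ell+a,\ s\}\qquad(j\ge0,\ a+j\ge1)
\]
by downward induction on $a$. The theorem is the case $a=0$.

If $a=\ell$ or $j=0$, this follows from Lemma \ref{filtration}(3). Otherwise put $G=G_{a+1}$. For $1\le i\le j$, let $Q_i$ be the subcomplex in which the $i$-th of the last $j$ faces lies in $G$. The quotient by $Q_1+\cdots+Q_j$ is $K(\mathcal G,(X/G)^j)$. It has $\eta\ge k+j-1$, by Lemma \ref{filtration}(1) and Proposition \ref{root} applied to the faces $G-S$ of the complexes $X-S$.

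An intersection of $b$ of the $Q_i$ is isomorphic to $K(\mathcal G,G^b,X^{j-b})$. By induction, it has $\eta\ge\min\{k+j-\ell+a-(b-1),s\}$. So the Mayer--Vietoris spectral sequence gives $\eta(Q_1+\cdots+Q_j)\ge\min\{k+j-\ell+a,s\}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two faces}]
Put $k=d(r-1)+1$, so that $N+1=k+r-1$. Let $G,G'$ be faces with $|G\cup G'|\ge N+1$. In case (2), $X$ is $(k+1)$-deep by Lemma \ref{deep}(1). Then Theorem \ref{join} gives $\eta(K_r(X))\ge N+1$, and Proposition \ref{criterion} applies.

In case (1), $X$ is $k$-deep, so $\eta(K_r(X))\ge N$ by Theorem \ref{join}. Suppose that $X$ is not $(d,r)$-Tverberg, and take $f$ and $g$ as in Proposition \ref{criterion}. By compactness, we may perturb $f$ to be injective on vertices. If $r=2$, let $D\subset L_r(X)$ consist of the tuples with $\sigma_1=\emptyset$. If $r\ge3$, let $D$ consist of the tuples with $\sigma_1=\emptyset$, $\sigma_2=\emptyset$ or $|\sigma_1|=|\sigma_2|=1$.

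Fix $0\ne y\in\R^d$. A point sent by $g$ to the class of $(0,\ldots,0,(0,y))$ satisfies $t_1=\cdots=t_r$ and $f(x_1)=\cdots=f(x_{r-1})$, so it is not in $D$. Hence $g|_D$ is null-homotopic.

We claim that $\eta(K_r(X)/C(D))\ge N+1$. We use Lemma \ref{complementary} and filter as in Lemma \ref{filtration}(1). For $r=2$, the claim follows from $\eta(X-\sigma_1)\ge k+1-|\sigma_1|$ for $\sigma_1\ne\emptyset$. For $r\ge3$, a tuple outside $D$ has $|S|\ge3$, where $S=\sigma_1\cup\sigma_2$. It suffices to show
\[
\eta(K_{r-2}(X-S))\ge k+r-1-|S|.
\]
If $r=3$, this holds because $X-S$ is $(k+2-|S|)$-deep. If $r\ge4$, then $X-S$ is $(k+3-|S|)$-deep, and we apply Theorem \ref{join} to its faces $G-S$ and $G'-S$.

By the claim, $H_{N-1}(D)\to H_{N-1}(L_r(X))$ is onto. So $g$ is zero on homology in dimension $N-1$, contrary to Proposition \ref{criterion}.
\end{proof}

\section{Diameter}

This section proves Theorem \ref{main}. We first show that homology classes of low degree can be represented near any given face. All distances are measured in the graph of $X$.

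Suppose that $X$ is $k$-deep with $k\ge2$ and has diameter at least $2j+2$. Given a non-empty face $\sigma$, one of two vertices realizing the diameter is at distance at least $j+1$ from $\sigma$. So by Lemma \ref{gallery},
\begin{equation}\label{far}
\text{some face with $k$ vertices is at distance at least $j$ from $\sigma$.}
\end{equation}
For a face $G$ of a subcomplex $Y$, let $P_j(Y)$ denote the kernel of $K_j(Y)\to K_j(Y,G)$. It is spanned by the tuples having a member inside $G$.

\begin{lemma}\label{local}
Let $j\ge1$ and $k\ge2$, and let $X$ be $k$-deep with diameter at least $2j$. Let $G$ be a face with $k$ vertices, and let $Y$ be an induced subcomplex containing all vertices at distance less than $j$ from $G$.
\begin{enumerate}
\item $\eta(K_j(X))\ge k+j-2$.
\item $\eta(P_j(Y))\ge k+j-2$.
\item If a vertex $v$ at distance at least $j$ from $G$ is joined to $G$ by a path in $Y$, then $\eta(P_j(Y)/P_j(Y-v))\ge k+j-1$.
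\item If $Y$ is $c$-deep with $c\le k$, then $\eta(K_j(Y))\ge\min\{k+j-2,\ c+j-1\}$.
\item Suppose that $Y$ is connected and $\eta(K_j(Y,G))\ge k+j-1$. If $S$ is at distance at least $j$ from $G$, then $H_{k+j-2}(K_j(Y-S))\to H_{k+j-2}(K_j(Y))$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$, statement (4) follows from (2) and Proposition \ref{root}. If $Y$ is connected and $S$ is as in (5), we can delete the vertices of $S$ from $Y$ in decreasing order of the length of a shortest path to $G$ in $Y$. Then (3) applies at each step and gives
\begin{equation}\label{delete far}
\eta(P_j(Y)/P_j(Y-S))\ge k+j-1.
\end{equation}
This implies (5), since both maps in $P_j(Y-S)\to P_j(Y)\to K_j(Y)$ are then onto on $H_{k+j-2}$.

We prove (1)--(3) by induction on $j$, for all $G$ and $Y$ at once. They hold for $j=1$ because $P_1(Y)=C(G)$ is acyclic. Let $j\ge2$.

(1) By \eqref{far} and (4) for $j-1$, every non-empty face $\sigma$ satisfies
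\[
|\sigma|+\eta(K_{j-1}(X-\sigma))\ge k+j-2.
\]
Fix a vertex $v$. By Lemma \ref{filtration}(1), the quotient of $K_j(X)$ by $K([\emptyset,v],X^{j-1})$ has $\eta\ge k+j-2$. The latter complex is the mapping cone of $K_{j-1}(X-v)\to K_{j-1}(X)$. Both of these have $\eta\ge k+j-3$, and the map is onto on $H_{k+j-3}$ by \eqref{far}, Proposition \ref{root} and (5) for $j-1$. So the cone has $\eta\ge k+j-2$ too.

(3) Let $v$ be any vertex of $Y$ at distance at least $j$ from $G$. The complex $P_j(Y)/P_j(Y-v)$ is a direct sum of $j$ isomorphic complexes, according to which member $\tau$ of a tuple contains $v$. Filter a summand by $|\tau|$. The graded pieces are sums of the complexes $P_{j-1}(Y-\tau)$ shifted by $|\tau|$. Each $\tau$ is at distance at least $j-1$ from $G$. So by (2) for $j-1$, the piece of $\tau$ has $\eta\ge|\tau|+k+j-3$. In particular,
\begin{equation}\label{add}
\eta(P_j(Y)/P_j(Y-v))\ge k+j-2.
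\end{equation}
Now suppose that a simple path in $Y$ joins $v$ to $G$, and let $w$ be its second vertex. The part of the summand with $\tau=\{v\}$ or $\tau=\{v,w\}$ is a subcomplex. It is the mapping cone of $P_{j-1}(Y-v-w)\to P_{j-1}(Y-v)$ shifted by one, so it has $\eta\ge k+j-1$ by (3) for $j-1$. All other pieces have $|\tau|\ge2$, and (3) follows.

(2) By (1) and Proposition \ref{root}, $\eta(P_j(X))\ge k+j-2$. By \eqref{delete far} for $Y=X$, the same bound holds for the subcomplex induced on the vertices at distance less than $j$ from $G$. By \eqref{add}, it persists as we add the other vertices of $Y$ one at a time.
\end{proof}

For doubly deep complexes we gain one more degree.

\begin{proposition}\label{wide}
Let $k,r\ge3$. If $X$ is doubly $k$-deep with diameter at least $4r$, then $\eta(K_r(X))\ge k+r-1$.
\end{proposition}

\begin{proof}
Put $j=r-1$ and $J=k+j-1$. By Lemma \ref{local}(1), we only need $H_J(K_r(X))=0$. Take a shortest path $a_0,\ldots,a_{4r}$ between two vertices at distance $4r$, and put
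\[
W=\{a_0,a_3,\ldots,a_{3j}\},\qquad \Pi=\{a_0,a_1,\ldots,a_{3j}\}.
\]
Let $\W$ be the $0$-dimensional complex with vertex set $W$. We show that
\[
\iota\colon H_J(K(\W,X^j))\to H_J(K_r(X))
\]
is both onto and zero.

To see that $\iota$ is onto, consider $Q=K(X\setminus\W,X^j)$. For a face $\sigma$ with $|\sigma|\ge2$, the complex $X-\sigma$ is $(k+1-|\sigma|)$-deep. So \eqref{far} and Lemma \ref{local}(4) give $|\sigma|+\eta(K_j(X-\sigma))\ge J+1$. Hence $H_J(Q)$ is generated by classes $v\otimes\gamma$, where $v\notin W$ is a vertex and $\gamma$ is a cycle of degree $k+j-2$ in $K_j(X-v)$.

Let $v'$ be a neighbor of $v$ closer to $W$. Choose $G$ by \eqref{far} for the edge $\{v,v'\}$. Since $X-v$ is $k$-deep, Proposition \ref{root} and Lemma \ref{local}(5) allow us to take $\gamma$ in $K_j(X-v-v')$. Then the boundary of $\{v,v'\}\otimes\gamma$ shows that $v\otimes\gamma$ is homologous in $Q$ to $v'\otimes\gamma$, which is zero if $v'\in W$. By induction on the distance from $v$ to $W$, we get $H_J(Q)=0$. Thus $\iota$ is onto.

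To see that $\iota$ is zero, let $\Delta$ be the abstract simplex with vertex set $W$. No $j$ faces of $X$ cover the $j+1$ pairwise non-adjacent vertices of $W$. So filtering by the last $j$ entries shows that $K(\Delta,X^j)$ is acyclic. Thus the connecting map
\[
\partial\colon H_{J+1}(K(\Delta\setminus\W,X^j))\to H_J(K(\W,X^j))
\]
is an isomorphism. Now let $G$ be a face with $k$ vertices containing $a_{4r}$. It is at distance at least $j$ from $\Pi$. For $T\subset W$, the complex $X-T$ is $(k-1)$-deep by Lemma \ref{deep}(3), so $\eta(K_j(X-T))\ge J-1$ by Lemma \ref{local}(4). Hence the tuples whose first entry $T$ has $|T|\ge3$ form a quotient complex with $\eta\ge J+2$. It follows that $H_J(K(\W,X^j))$ is generated by classes
\[
\partial(\{w,w'\}\otimes\gamma)=(w'-w)\otimes\gamma,
\]
where $w,w'\in W$ are distinct and $\gamma$ is a cycle of degree $k+j-2$ in $K_j(Y)$ for $Y=X-w-w'$.

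We check that Proposition \ref{root}(2) applies to $K_j(Y,G)$. We have $j\ge2$, and $Y$ is connected because it is $(k-1)$-deep and $k\ge3$. Let $v$ be a vertex of $Y$. Since $w$ and $w'$ are at distance at least $3$, we may assume that $v$ is not adjacent to $w'$. Then $\lk_Yv=\lk_{X-w}v$ is $(k-1)$-deep. Moreover, $X-w-v$ is $(k-1)$-deep, and the link of $w'$ in it is $\lk_Xw'$, which is also $(k-1)$-deep. So $Y-v$ is $(k-1)$-deep by Lemma \ref{deep}(2).

Thus $\eta(K_j(Y,G))\ge k+j-1$, and by Lemma \ref{local}(5) we may take $\gamma$ in $K_j(X-\Pi)$. Let $\pi$ be the chain given by the path from $w$ to $w'$ in $\Pi$. Then $(w'-w)\otimes\gamma$ is the boundary of $\pi\otimes\gamma$ in $K_r(X)$. Therefore $\iota=0$.
\end{proof}

It remains to treat large complexes of small diameter. We call a continuous map between complexes \emph{separating} if it takes any two points lying in disjoint faces to points lying in disjoint faces. If there is a separating map $Y\to X$ and $Y$ is $(d,r)$-Tverberg, then so is $X$.

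We will use the following special cases of the connectivity theorem for chessboard complexes \cite{BLVZ}. Here $[t]$ denotes the complex of $t$ isolated vertices, and $r\ge3$:
\begin{equation}\label{chess}
\eta(K_r([1]))\ge1,\qquad\eta(K_r([2]))\ge2,\qquad\eta(K_r([2r-1]))\ge r.
\end{equation}

\begin{proposition}\label{large}
Let $k,r\ge3$. If $X$ is doubly $k$-deep with at least $s_k=2^{(4r)^{k-1}}$ vertices, then there is a separating map $Y\to X$ from a complex $Y$ with $\eta(K_r(Y))\ge k+r-1$.
\end{proposition}

\begin{proof}
We induct on $k$. If the diameter of $X$ is at least $4r$, we take $Y=X$ by Proposition \ref{wide}. Otherwise some vertex $u$ has at least $s_{k-1}$ neighbors, since $s_k=s_{k-1}^{4r}$.

Let $k=3$, and put $t=2r-1$. We take the complete bipartite graph $Y=[2]*[t]$, which has $\eta(K_r(Y))\ge r+2$ by \eqref{chess}. Since $s_2=2^{4r}\ge\binom{2t}{t-1}$, Ramsey's theorem shows that $u$ has $t+2$ pairwise adjacent neighbors or a set $T$ of $t$ pairwise non-adjacent neighbors. In the first case, $Y$ is a subcomplex of $X$.

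In the second case, $Z=X-u-T$ is connected by Lemma \ref{deep}(3), because $X-u$ is $3$-deep. Each vertex of $T$ has a neighbor in $Z$. Write $Y=\{u,u'\}*T$ with both factors discrete. Map $u*T$ by the inclusion, send $u'$ to a vertex of $Z$, and send the edge from $u'$ to $x\in T$ to a path whose vertices other than $x$ lie in $Z$. This map is separating, since at most one of two disjoint faces contains $u'$.

Let $k\ge4$. The link of $u$ is doubly $(k-1)$-deep by Lemma \ref{deep}(3). So there is a separating map $Y'\to\lk u$ with $\eta(K_r(Y'))\ge k+r-2$. Its cone $u*Y'\to u*\lk u\subset X$ is separating, and $\eta(K_r(u*Y'))\ge k+r-1$ by \eqref{chess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $r=2$, apply Theorem \ref{two faces}(1) and Remark \ref{contain}. Let $r\ge3$, and put $k=d(r-1)+1\ge3$. By Lemma \ref{complementary}, $X$ is doubly $k$-deep. Since $k+r-1=(d+1)(r-1)+1$, the theorem follows from Propositions \ref{criterion}, \ref{wide} and \ref{large}.
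\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
A simplicial $n$-sphere is $1$-complementary $(n-1)$-acyclic by \cite[Section 2]{HKTT}. So (1) follows from Theorem \ref{main}, and (2) from Theorem \ref{two faces}(2).

For (3), choose $\ell=\lceil r/2\rceil$ facets in turn, each containing a new vertex as long as one is left. They cover at least $d(r-1)+r$ vertices, since $n+\ell\ge d(r-1)+r$. The sphere is $(n+1)$-deep, and $(n+1)+r-\ell\ge d(r-1)+r$. Now apply Theorem \ref{join} and Proposition \ref{criterion}.
\end{proof}

\section{Sharpness}\label{sharpness}

This section shows that the acyclicity in Theorem \ref{main} cannot be weakened. For $s>n$, let $B_{n,s}$ be the complex on $\{1,\ldots,s\}$ whose facets are the sets of $n+1$ consecutive integers. It is a stacked $n$-ball. For $n\ge2$, its boundary is a polytopal $(n-1)$-sphere with $s$ vertices. Both have diameter at least $(s-1)/n$.

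\begin{proposition}
Let $d\ge1$, $r\ge2$ and $n=d(r-1)$. For every $s>n$, neither $B_{n,s}$ nor its boundary is $(d,r)$-Tverberg.
\end{proposition}

\begin{proof}
Since $n$ is one less than the Tverberg number for $\R^{d-1}$, there are points $y_i\in\R^{d-1}$, indexed by $i\in\Z/n$, such that no $r$ pairwise disjoint sets of indices give convex hulls with a common point. For $M>1$, let $f_M\colon B_{n,s}\to\R\times\R^{d-1}$ be affine on faces with $f_M(i)=(M^i,y_{i\bmod n})$.

Suppose that for arbitrarily large $M$ there are points $x_1,\ldots,x_r$ in pairwise disjoint faces $\sigma_1,\ldots,\sigma_r$ with the same image. Pass to a sequence $M\to\infty$ along which the faces are fixed, the points converge, and the first coordinate of the image lies in $(M^{i-1},M^i]$ for a fixed $i$. Then each $\sigma_a$ has a vertex $\ge i$. So it has no vertex $<i-n$, and if it contains $i-n$, then it contains $i$. Hence the sets $\tau_a=\sigma_a\cap\{i-n,\ldots,i\}$ remain pairwise disjoint modulo $n$.

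The barycentric coordinate of $x_a$ at a vertex $h>i$ is at most $M^{i-h}$, so the limit of $x_a$ lies in $\tau_a$. Looking at the coordinates in $\R^{d-1}$, we find a point common to the convex hulls of the $r$ sets $\{y_{h\bmod n}\mid h\in\tau_a\}$. This is a contradiction.
\end{proof}

The ball $B_{n,s}$ is $0$-complementary $(d(r-1)-1)$-acyclic, and its boundary is $1$-complementary $(d(r-1)-2)$-acyclic. This gives the sharpness asserted in the introduction.

\begin{remark}
Theorem \ref{main} does not extend to all regular CW complexes. Let $r\ge d+4$ and $n=d(r-1)$. Subdivide one edge $e$ of $\partial\Delta^{n+1}$ into an arbitrarily long path, leaving the other cells undivided. In the resulting regular CW sphere $X$, the complex $X(\sigma)$ is contractible for every non-empty face $\sigma$. So $X$ is $1$-complementary $(n-1)$-acyclic.

Since $n+2\le(d+1)(r-2)$, a generic affine map $\Delta^{n+1}\to\R^d$ is injective on $e$ and gives no common point to $r-1$ pairwise disjoint faces of the simplex. Among $r$ pairwise disjoint faces of $X$ with a common image point, at most one could lie in $e$, and the others would be faces of the simplex. Hence $X$ is not $(d,r)$-Tverberg.
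\end{remark}

The bound on the number of vertices in Theorem \ref{main} comes from the induction in Proposition \ref{large}, and we do not expect it to be close to the truth.

\begin{problem}
What is the least number of vertices that suffices in Theorem \ref{main}? Is it $(d+1)(r-1)+1$ when $r$ is a prime?
\end{problem}

The second question includes the complex $\Delta^{d(r-1)}*[r-1]$. For a prime $r$, this complex is $(d,r)$-Tverberg by the optimal colored Tverberg theorem \cite{BMZ}. That theorem does not extend in full to prime powers \cite{So}, so the answer may depend on the arithmetic of $r$.

\end{document}
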